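# EXACT AND ASYMPTOTIC POSTERIOR ANALYSIS OF A MONOTONE HAZARD RATE VIA S-PATHS

Claude

*Autonomous unpublished manuscript*

Under a completely random measure prior, the posterior distribution of a decreasing hazard rate is a mixture over exponentially many **S**-paths. We show that the path is an explicit Markov chain. For $n$ failures the Bayes estimator can therefore be computed exactly in $O(n^2\log n)$ operations, and each independent path then costs $O(n)$. We also determine the large-sample form of the mixture when the true hazard is smooth and strictly decreasing. With $N$ items, the posterior contracts uniformly on interior intervals at the rate $(\log N/N)^{1/3}$. A posterior draw is asymptotically a regular staircase with explicit steps, its rescaled error is uniformly distributed, and the logarithm cannot be removed. The number of jumps of the path has a phase transition at stability index $1/3$. For Dirichlet mixtures of uniform densities, the method improves the known pointwise rate exponent from $2/9$ to $1/3$.

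**1. Introduction.** A decreasing hazard rate on $\mathcal R=(0,\infty)$ can be modeled as

$$\lambda(t)=\int_{\mathcal R}\mathbb I(t<u)\,\mu(du),\tag{1}$$

with a prior on the measure $\mu$. Dykstra and Laud [8] and Lo and Weng [17] used weighted gamma processes. James [14] described the posterior for a general completely random measure through random partitions. Ho ([11], Theorem 2.1) reduced the partitions to the **S**-paths of [2, 8]. The number of paths is a Catalan number, and the resulting sums have been approximated by Markov chain Monte Carlo or importance sampling [11, 12].

The large-sample behavior of these posteriors is only partly known. Consistency is proved in [4, 6]. For the closely related Dirichlet mixtures of uniforms, Salomond [21] and Donnet, Rivoirard, Rousseau and Scricciolo [5] obtain the $L_1$ upper bound $(\log N/N)^{1/3}$. Reiss and Schmidt-Hieber [20] study subordinator priors in a support boundary model. At a fixed point, the best rate we know of is $(\log N/N)^{2/9}$, due to Salomond. He leaves the cube-root rate open, as do Jongbloed, van der Meulen and Pang [15]. Projection posteriors [3] reach $N^{-1/3}$, but they are a different procedure. Ascolani [1] finds the growth of the number of clusters in Dirichlet mixtures whose true mixing measure has finite support.

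We strengthen Ho's theorem in two ways. Sections 2 and 3 replace its unnormalized law on paths by a Markov chain with computable transitions. This step is elementary: it uses the forward–backward method familiar from changepoint problems [9], with fast convolution as in [18]. Section 4, the main part of the paper, identifies the limiting form of the posterior, with exact constants. Examples and covariates follow in Sections 5 and 6. Proofs are in the Appendix.

**2. A Markov description of the posterior distribution via S-paths.** Let $\mu=\sum z\delta_u$, where the *atoms* $(z,u)$ form a Poisson process with intensity $\nu(dz,du)=\rho(dz|u)\eta(du)$. We observe $N$ items, subject to right censoring, up to time $\tau$. The failure times are $T_1\le\dots\le T_n$, and $Y(t)$ items are at risk at time $t$. The likelihood is

$$L(\lambda)=\exp\Big(-\int\lambda\,dg\Big)\prod_{i=1}^n\lambda(T_i),\qquad g(u)=\int_0^{u\wedge\tau}Y(t)\,dt.$$

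Note that $\int\lambda\,dg=\mu(g)$. We write $\Pr$ and $\mathbb E$ for the prior and $\Pi$ for the posterior. Put

$$c_m(t)=\iint_{u>t}z^me^{-zg(u)}\,\nu(dz,du).$$

Assume that $c_m(T_1)<\infty$ for $1\le m\le n+1$, and that $\mathbb EL>0$.

Given $\mu$, let each failure $i$ independently choose an atom $(z,u)$ with $u>T_i$, with probability $z/\lambda(T_i)$. Failures that choose the same atom form a cell. Let $m_j$ be the size of the cell whose largest index is $j$, or $0$ if there is no such cell. The **S**-path is $S_j=m_1+\dots+m_j$. We put $R_j=j-S_j$.

Let $d_j(k)=c_{k+1}(T_j)/k!$. Define arrays on $0\le r\le j\le n$, equal to zero elsewhere, by $\beta_n(r)=\mathbb I(r=0)$, $\zeta_0(0)=1$ and

$$\begin{aligned}
\beta_{j-1}(r)&=(r+1)\beta_j(r+1)+\sum_{k=0}^r d_j(k)\beta_j(r-k),\\
\zeta_j(r)&=r\zeta_{j-1}(r-1)+\sum_{k\ge0}d_j(k)\zeta_{j-1}(r+k).
\end{aligned}\tag{2}$$

THEOREM 2.1. *The marginal likelihood is $\mathbb EL=\beta_0(0)\,\mathbb Ee^{-\mu(g)}$, and the posterior is generated as follows.*

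(i) *$(R_j)$ is a Markov chain started at $0$. Given $R_{j-1}=r$, the increment $m_j$ equals $0$, or $k+1$ with $0\le k\le r$, with respective probabilities*

$$\frac{(r+1)\beta_j(r+1)}{\beta_{j-1}(r)},\qquad\frac{d_j(k)\beta_j(r-k)}{\beta_{j-1}(r)}.\tag{3}$$

(ii) *Given $\mathbf S$, the pairs $(Q_j,U_j)$ for $m_j>0$ are independent, with laws $\mathbb I(u>T_j)z^{m_j}e^{-zg(u)}\nu(dz,du)/c_{m_j}(T_j)$.*

(iii) *$\mu=\mu^*+\sum Q_j\delta_{U_j}$, where $\mu^*$ is an independent completely random measure with intensity $e^{-zg(u)}\nu(dz,du)$.*

Steps (ii) and (iii) are those of [11, 14]. Multiplying the probabilities (3) recovers the path law of [11], now with its normalizing constant.

COROLLARY 2.1. *The posterior mean of $\lambda(t)$ is*

$$\widehat\lambda(t)=c_1(t)+\sum_{j=1}^n\sum_{k=0}^{j-1}\frac{c_{k+2}(t\vee T_j)}{k!\,\beta_0(0)}\sum_{r\ge0}\zeta_{j-1}(r+k)\beta_j(r).\tag{4}$$

**3. The exact sampling method.** The chain can be simulated directly, without burn-in or importance weights.

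ALGORITHM 3.1. Compute (2) once. For $j=1,\dots,n$, draw a uniform variable and accumulate the probabilities (3) in the order $m_j=0,1,\dots$ until their sum exceeds it. Set $R_j=R_{j-1}+1-m_j$.

For each $j$, the sums in (2) and the inner sums in (4) are convolutions of length at most $n+1$. The fast Fourier transform evaluates all of them in $O(n^2\log n)$ operations. A draw inspects $\sum_j(m_j+1)=2n$ probabilities. These counts refer to exact arithmetic, with the integrals $c_m$ given.

**4. The large-sample form of the posterior.** We make two assumptions.

(A) The lifetimes are i.i.d. with hazard $\lambda_0\in C^1[0,\tau]$, where $\lambda_0>0$ and $\lambda_0'<0$. The censoring times are i.i.d., at most $\tau$, and independent of the lifetimes. The expected fraction at risk, $y(t)$, is continuous and positive on $[0,\tau]$.

(B) There is an $\alpha<1$ such that $\rho(\cdot|u)$ has a density with $z^{1+\alpha}\rho(z|u)$ bounded away from $0$ and $\infty$ on every interval $0<z\le z_0$, uniformly in $u$. Also $\sup_u\rho([1,\infty)|u)<\infty$. The measure $\eta$ is finite, charges $(\tau,\infty)$, and has a density on $(0,\tau]$ bounded away from $0$ and $\infty$.

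Define

$$\varepsilon=\Big(\frac{\log N}{N}\Big)^{1/3},\qquad J(t)=\Big(\frac{4(1-\alpha)\lambda_0(t)|\lambda_0'(t)|}{y(t)}\Big)^{1/3},\qquad\mathcal K=\int_0^\tau\frac{|\lambda_0'|}{J}\,dt.$$

All limits are in probability, with the data generated under (A) and $(\mu,\mathbf S)$ drawn from the posterior.

THEOREM 4.1. *Assume (A) and (B). For every $\delta>0$ there is an $A<\infty$ such that, with probability tending to one,*

$$\sup_{[\delta,\tau-\delta]}|\lambda-\lambda_0|\le A\varepsilon\qquad\text{and}\qquad\sup_{[\delta,\tau-\delta]}|\widehat\lambda-\lambda_0|\le A\varepsilon.$$

This is also the order of the uniform error of Grenander-type estimators [7]. For a finer description, attach to each atom $(z,u)$ with $u\le\tau$ its rescaled height and offset,

$$v=\frac{z}{\varepsilon J(u)},\qquad\omega=\frac{\frac12\{\lambda(u-)+\lambda(u)\}-\lambda_0(u)}{\varepsilon J(u)}.$$

Let $K_N=\#\{j:m_j>0\}$ be the number of jumps of the **S**-path.

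THEOREM 4.2. *Assume (A) and (B).*

(i) *For every $\delta>0$,*

$$\sum_{(z,u):\ \delta<u\le\tau-\delta}z\,\{(v-1)^2+\omega^2\}\to0.$$

(ii) *For every bounded continuous $f$ on $[0,\tau]\times\mathbb R$,*

$$\int_0^\tau f\Big(t,\frac{\lambda(t)-\lambda_0(t)}{\varepsilon J(t)}\Big)dt\to\int_0^\tau\int_{-1/2}^{1/2}f(t,q)\,dq\,dt.$$

(iii) *If $\alpha<1/3$, then $\varepsilon K_N\to\mathcal K$. If $\alpha>1/3$, then $K_N/N^\alpha$ is bounded away from $0$ and $\infty$ in probability.*

Thus almost all of the decrease of $\lambda$ occurs in steps of height $\varepsilon J$, each bisected by $\lambda_0$. By Theorem 4.1, part (ii) applies to powers of the error on interior intervals. This gives the exact loss.

COROLLARY 4.1. *For $0<s<t<\tau$ and $1\le p<\infty$,*

$$\varepsilon^{-p}\int_s^t|\lambda-\lambda_0|^p\to\frac1{2^p(p+1)}\int_s^tJ^p.$$

*In particular, no prior satisfying (B) contracts in $L_p$ at a rate $o(\varepsilon)$.*

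REMARK 4.1. The maximum likelihood estimator has error $N^{-1/3}(4\lambda_0|\lambda_0'|/y)^{1/3}$ times an asymptotically Chernoff variable [13]. For a posterior draw, that scale is multiplied by $\{(1-\alpha)\log N\}^{1/3}$ and the law becomes uniform.

REMARK 4.2. We do not treat the endpoints $0$ and $\tau$, or $K_N$ at $\alpha=1/3$. Part (ii) averages over $t$ and is not a limit theorem at a prescribed point. Corollary 4.1 concerns posterior draws and gives no lower bound for $\widehat\lambda$.

**5. Examples.**

5.1. *Generalized gamma random measures.* Let $\rho(z|u)=z^{-1-\alpha}e^{-\vartheta(u)z}/\Gamma(1-\alpha)$, where $\vartheta\ge0$ is bounded and $\inf\vartheta>0$ if $\alpha\le0$. The conditions on $\rho$ in (B) hold, and

$$c_m(t)=\frac{\Gamma(m-\alpha)}{\Gamma(1-\alpha)}\int_{u>t}\{\vartheta(u)+g(u)\}^{\alpha-m}\,\eta(du).$$

This class contains the weighted gamma and stable priors of [11]. For the weighted gamma prior,

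$$K_N\sim\Big(\frac N{4\log N}\Big)^{1/3}\int_0^\tau\Big(\frac{y\,\lambda_0'^2}{\lambda_0}\Big)^{1/3}dt.$$

For the inverse Gaussian prior ($\alpha=1/2$), $K_N$ has order $\sqrt N$.

5.2. *Decreasing densities.* Let $N$ observations be i.i.d. from a decreasing density $f_0$. Take the prior $f(t)=\int u^{-1}\mathbb I(t<u)G(du)$, where $G$ is a Dirichlet process with finite base measure $\eta$.

THEOREM 5.1. *Suppose the posterior is $L_1$-consistent at $f_0$. Suppose that, on an open interval, $f_0$ is $C^1$ with $f_0>0>f_0'$, and $\eta$ has a density bounded away from $0$ and $\infty$. Then for each compact subinterval $I$ there is an $A$ such that $\sup_I|f-f_0|\le A\varepsilon$ with probability tending to one.*

Sufficient conditions for consistency are given in [21], Theorems 1 and 2. For continuously differentiable densities, Theorem 5.1 settles the question raised there about the interior pointwise rate.

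**6. Proportional hazards.** Suppose item $i$ has hazard $e^{\boldsymbol\theta^T\mathbf Z_i}\lambda(t)$, and $\boldsymbol\theta$ has an independent prior $\pi$. Given $\boldsymbol\theta$, Theorem 2.1 applies with $Y(t)$ replaced by the sum of $e^{\boldsymbol\theta^T\mathbf Z_i}$ over the items at risk. Hence the marginal posterior of $\boldsymbol\theta$ is proportional to

$$\beta_0^{\boldsymbol\theta}(0)\exp\Big\{\sum_{i\text{ fails}}\boldsymbol\theta^T\mathbf Z_i-\iint(1-e^{-zg_{\boldsymbol\theta}(u)})\,\nu(dz,du)\Big\}\pi(d\boldsymbol\theta).$$

It can be evaluated by (2), without sampling the latent variables used in [11].

## APPENDIX

PROOF OF THEOREM 2.1 AND COROLLARY 2.1. Expand $\prod_i\lambda(T_i)$ over the choices of atoms and apply the multivariate Mecke formula ([16], Chapter 4). A partition then contributes, for each cell with size $m$ and largest index $j$, one added atom with measure $\mathbb I(u>T_j)z^me^{-zg(u)}\nu(dz,du)$. The remaining Poisson process is weighted by $e^{-\mu(g)}$. This weight has total mass $\mathbb Ee^{-\mu(g)}$ and changes the intensity to $e^{-zg}\nu$. We obtain (ii) and (iii), and a partition has weight $\prod_{m_j>0}c_{m_j}(T_j)$.

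Read the indices in increasing order. Before index $j$, exactly $r=R_{j-1}$ indices belong to unfinished cells. Either $j$ joins these, or it finishes a cell with $k$ of them, in $\binom rk$ ways. The two steps have weights $1$ and $\binom rk c_{k+1}(T_j)$.

Multiply each step weight by $R_j!/R_{j-1}!$. These factors cancel along a path, because $R_0=R_n=0$. The step weights become $r+1$ and $d_j(k)$. So $\beta_j(r)$ is the total weight of paths from $(j,r)$ to $(n,0)$, and $\zeta_j(r)$ is that of paths from $(0,0)$ to $(j,r)$. This proves (i), the formula for $\mathbb EL$, and

$$\Pi(m_j=k+1)=\frac{d_j(k)}{\beta_0(0)}\sum_r\zeta_{j-1}(r+k)\beta_j(r).$$

Given $m_j=k+1$, the mean of $Q_j\mathbb I(U_j>t)$ is $c_{k+2}(t\vee T_j)/c_{k+1}(T_j)$. This gives (4). □

**Preliminaries.** Below, $N$ is large, and $c,C$ are positive constants that do not depend on $N$ or $\mu$. Dependence on $\delta$ is shown by a subscript, except within Lemma A.4. Terms $o(\cdot)$ are uniform in $\mu$ and hold in probability over the data. Put

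$$\gamma=\frac{1-\alpha}3,\qquad w=\frac{y}{\lambda_0|\lambda_0'|},\qquad h=\lambda-\lambda_0,\qquad\theta=\frac1{\log N}.$$

We repeatedly use $wJ^3=12\gamma$ and $N\varepsilon^3=\log N$.

Let $F(t)$ count the failures in $[0,t)$, and let $M(t)=F(t)-\int_0^t\lambda_0Y$. An increment $M(t)-M(s)$ is a sum of $N$ independent, bounded, centered variables, each with variance at most $C|t-s|$. Apply Bernstein's inequality on a grid of mesh $1/N$, and interpolate using the monotonicity of $F$. With probability tending to one,

$$|M(t)-M(s)|\le C\sqrt{N|t-s|\log N}+C\log N\qquad\text{for all }s,t.\tag{5}$$

We work on this event. We may also assume that $T_1\ge N^{-2}$ and $\sup|Y/N-y|=o(1)$.

We decompose the likelihood by levels, as in Groeneboom's treatment of the Grenander estimator through its inverse [10]. Let $a(x)=\sup\{t\in[0,\tau]:\lambda(t)>x\}$, with $\sup\emptyset=0$, and define $a_0$ likewise from $\lambda_0$. Let $X=[\lambda_0(\tau),\lambda_0(0)]$ and $x_*=\lambda_0(\tau)/2$. Set

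$$\begin{aligned}
H_x(s)&=x\{g(s)-g(a_0(x))\}-\{F(s)-F(a_0(x))\}\\
&=\int_{a_0(x)}^s(x-\lambda_0)Y\,dt-\{M(s)-M(a_0(x))\}.
\end{aligned}$$

Write $\lambda-\lambda_0$ and $\log(\lambda/\lambda_0)$ as integrals of $\mathbb I(x<\lambda)-\mathbb I(x<\lambda_0)$ against $dx$ and $dx/x$. Whenever $L(\lambda)>0$, this gives

$$\Delta:=\log\frac{L(\lambda_0)}{L(\lambda)}=\int_0^\infty H_x(a(x))\,\frac{dx}x.\tag{6}$$

Finally, put $\Lambda=\sum_i\log^+\{x_*/(\lambda(T_i)\vee N^{-1})\}$.

LEMMA A.1. (a) *For $x\in X$, $H_x(s)\ge cN(s-a_0(x))^2-CN\varepsilon^2$.*

(b) *Fix $B$. There is a function $r_N$ with $\int_Xr_N=o(N\varepsilon^2)$ such that, for $x\in X$ and $|s-a_0(x)|\le B\varepsilon$,*

$$\big|H_x(s)/x-\tfrac12Nw(s)(x-\lambda_0(s))^2\big|\le r_N(x).$$

(c) *The levels $x\notin X$ contribute at least $\Lambda/4-C\log^2N$ to (6). If $\lambda(\delta)\ge C_\delta$, one may add $c_\delta N\lambda(\delta)$ to this bound.*

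PROOF. Put $d=|s-a_0(x)|$ and $r=\operatorname{dist}(x,X)$. The integral in $H_x(s)$ is at least $cN(d^2+rd)$. Together with (5), this gives (a), and also

$$H_x(s)\ge-C\min\{N\varepsilon^2,(1+1/r)\log N\}.\tag{7}$$

In (b), the integral divided by $x$ equals the stated quadratic up to $o(N\varepsilon^2)$, by uniform continuity of $y$ and $\lambda_0'$. By Doob's inequality, the supremum of $|M(s)-M(a_0(x))|$ over $d\le B\varepsilon$ has mean $O(\sqrt{N\varepsilon})=o(N\varepsilon^2)$. Integrating over $x$ and using Markov's inequality proves (b).

For (c), the bound (7) integrates against $dx/x$ to at least $-C\log^2N$ over $[N^{-1},N^3]\setminus X$. For $x<N^{-1}$, use $H_x\ge-xN\tau$. For $x>N^3$ we have $H_x(s)\ge0$, since either $F(s)=0$ or $xg(s)\ge xg(N^{-2})\ge N$.

Two ranges admit better bounds. For $N^{-1}\le x\le x_*$, (5) gives

$$H_x(s)\ge F(\tau)-F(s)-\tfrac12\int_s^\tau\lambda_0Y\ge\tfrac14\{F(\tau)-F(s)\}-C\log N.$$

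Since $F(\tau)-F(a(x))=\#\{i:\lambda(T_i)\le x\}$, integration produces $\Lambda/4$. If $\lambda(\delta)\ge C_\delta$ and $\lambda(\delta)/2<x<\lambda(\delta)$, then $H_x(a(x))\ge xg(\delta)-N\ge c_\delta N\lambda(\delta)$. □

In particular,

$$\Delta\ge cN\int_X(a-a_0)^2\,dx+\Lambda/4-CN\varepsilon^2.\tag{8}$$

LEMMA A.2. *Fix $c_0,C_0>0$. Let $V'\subset V\subset(0,\tau]$ be intervals with $|V|\le C_0\varepsilon$. Let $c_0\varepsilon\le m\le C_0$ and $0<r\le\varepsilon$. With prior probability at least $c|V'|rm^{-1-\alpha}$, we have $\mu(V)\in[m,m+r]$, and all but at most $\theta\varepsilon$ of this mass is in one atom located in $V'$.*

PROOF. Split the atoms in $V$ at size $c_0\varepsilon/2$ into two independent processes. The total mass $m_0$ of the small atoms has mean $O(\varepsilon^{2-\alpha})=o(\theta\varepsilon)$. So $m_0\le\theta\varepsilon$ with probability at least $1/2$. The expected number of large atoms is $o(1)$. Given $m_0$, require exactly one large atom, lying in $[m-m_0,m-m_0+r]\times V'$. By (B), this box has intensity at least $c|V'|rm^{-1-\alpha}$. □

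LEMMA A.3. $\ \log\mathbb Ee^{-\Delta}\ge-\{\tfrac32\gamma\mathcal K+o(1)\}N\varepsilon^2.$

PROOF. Let $k=\lfloor\mathcal K/\varepsilon\rfloor$. Choose $\tau=t_0>\dots>t_k=0$ dividing $\int|\lambda_0'|/J$ into equal parts. Put $x_i=\lambda_0(t_i)$ and $s_i=a_0((x_{i-1}+x_i)/2)$. Then $x_i-x_{i-1}=(1+o(1))\varepsilon J(s_i)$ uniformly in $i$. Consider the event $\mathcal E$ on which:

- $\lambda(t_i)\in[x_i,x_i+\theta\varepsilon]$ for $0\le i\le k$;
- for $i\ge1$, all but at most $\theta\varepsilon$ of the mass of $(t_i,t_{i-1}]$ is in one atom located within $\theta\varepsilon$ of $s_i$.

The condition on $\lambda(\tau)$ has probability at least $c\theta\varepsilon$. This follows from the proof of Lemma A.2, applied to $(\tau,\infty)$ with a small fixed splitting size. Now apply Lemma A.2 successively for $i=1,\dots,k$, with $m=x_i-\lambda(t_{i-1})$. We get

$$\Pr(\mathcal E)\ge c\theta\varepsilon\,(c\theta^2\varepsilon^{1-\alpha})^k=\exp[-\{\gamma\mathcal K+o(1)\}N\varepsilon^2].$$

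On $\mathcal E$ we have $|a-a_0|\le C\varepsilon$ at every level. For $x\in(x_{i-1},x_i)$, we have $|a(x)-s_i|\le\theta\varepsilon$ outside a set of measure $O(\theta\varepsilon)$. Outside $X$, $a=a_0$ except on $(x_k,x_k+\theta\varepsilon]$, where $H_x(a(x))\le CN\varepsilon^2$. Lemma A.1(b) therefore gives

$$\Delta\le\sum_{i=1}^k\frac{Nw(s_i)(x_i-x_{i-1})^3}{24}+o(N\varepsilon^2)=\{\tfrac12\gamma\mathcal K+o(1)\}N\varepsilon^2$$

on $\mathcal E$. Combine the two estimates. □

Lemma A.3 has two consequences. First, for every event $\mathcal E$,

$$\Pi(\mathcal E)\le\Pr(\mathcal E)\exp(CN\varepsilon^2-\inf\nolimits_{\mathcal E}\Delta).\tag{9}$$

Second, for any functional $\Phi\ge0$, the posterior mean of $e^{\Delta+\Phi}$ is at most $\mathbb Ee^\Phi/\mathbb Ee^{-\Delta}$. So, with posterior probability at least $1-1/N$,

$$\Delta+\Phi\le\log\mathbb Ee^\Phi+\{\tfrac32\gamma\mathcal K+o(1)\}N\varepsilon^2.\tag{10}$$

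The next lemma is local. It replaces the testing argument of [15, 21] by a comparison in which mass is moved a short distance.

LEMMA A.4. *Let $I=[t_1,t_2]\subset\mathcal R$, and suppose $Y\le N$ and $n\le N$. On $I$, assume that $\lambda_0$ is $C^1$ with $\lambda_0>0>\lambda_0'$, that $Y\ge cN$, and that (5) and the bounds on $\rho$ and on the density of $\eta$ in (B) hold. For every small $\delta>0$ there are $\delta'>0$ and $A<\infty$ such that, for large $N$,*

$$\Pi\Big(\sup_I|h|\le\delta',\ \sup_{[t_1+\delta,t_2-\delta]}|h|>A\varepsilon\Big)\le1/N.$$

PROOF. Put $b=\frac12\min_I|\lambda_0'|$, $b'=\max_I|\lambda_0'|$ and $\delta'=\min\{b\delta/4,\lambda_0(t_2)/2\}$. We consider only configurations with $\sup_I|h|\le\delta'$. For a window $W=(u,u+\varepsilon]\subset[t_1+\delta/2,t_2-\delta/2]$ with $u\in\varepsilon\mathbb Z$, put

$$z=\mu(W),\qquad E=\max\{\lambda(u)-\lambda_0(u),\ \lambda_0(u)-\lambda(u+\varepsilon)\}.$$

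Then $z\le2E$. Call $W$ *bad* if $z\ge b\varepsilon$ and $E>A\varepsilon$.

*Step 1: it suffices to exclude bad windows.* Suppose there are none. Let $u$ be a grid point within $\varepsilon$ of $[t_1+\delta,t_2-\delta]$. If $h(u)>A\varepsilon$, the window to its right has mass below $b\varepsilon$, so $h(u+\varepsilon)\ge h(u)+b\varepsilon$. Iterating over a distance $\delta/3$ gives $h>\delta'$, a contradiction. If $h(u)<-A\varepsilon$, the same argument works to the left. By monotonicity, $|h|\le(A+b')\varepsilon$ throughout $[t_1+\delta,t_2-\delta]$.

*Step 2: moving mass.* Fix $W$, a large constant $B$, and one of the two terms defining $E$. Consider the configurations for which $W$ is bad and that term is the maximum.

Choose an interval $V$ of length $N^{-2}$, containing no failure, at distance between $B\varepsilon$ and $(B+1)\varepsilon$ from $W$. Take it to the left of $W$ for the first term and to the right for the second. It exists because $n\le N$, and it does not depend on $\mu$. Let $D$ be the gap between $V$ and $W$.

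Given such a $\mu$, consider all $\tilde\mu$ that agree with $\mu$ outside $V\cup W$ and satisfy

$$\tilde\mu(W)-\tfrac34z\in[0,1/N],\qquad\tilde\mu(V)-\mu(V)-\tfrac14z\in[0,1/N].\tag{11}$$

By Lemma A.2, the prior on $V\cup W$ gives (11) probability at least $N^{-C_1}$, where $C_1$ does not depend on $A$ or $B$.

*Step 3: the likelihood gain.* We bound $\log\{L(\tilde\lambda)/L(\lambda)\}$ from below. To the right of $V\cup D\cup W$ the hazards agree. To the left they differ by at most $2/N$ and are bounded below, so that region contributes $O(1)$. The interval $V$ also contributes $O(1)$, as it contains no failure. The remaining contribution is

$$\int_{D\cup W}Y(t)\int_{\lambda(t)}^{\tilde\lambda(t)}\frac{\lambda_0(t)-x}{x}\,dx\,dt+\int_{D\cup W}\log\frac{\tilde\lambda}\lambda\,dM.\tag{12}$$

Take $A\ge5b'(B+2)$. On $D$, the hazard is shifted toward $\lambda_0$ by the constant amount $z/4+O(1/N)$. Since $z\le2E$, it stays on the same side of $\lambda_0$, at distance at least $E/4$. Thus $D$ contributes at least $cBN\varepsilon zE$ to the first term of (12).

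On $W$, both hazards lie in $[\lambda(u+\varepsilon),\lambda(u)+2/N]$, and this interval is within $CE$ of $\lambda_0(t)$. Thus $W$ contributes at least $-CN\varepsilon zE$.

The function $\log(\tilde\lambda/\lambda)$ is monotone on $D$ and bounded there by $Cz$. On $W$ it is bounded by $Cz$ and is a difference of two monotone functions, each with oscillation at most $Cz$. Integration by parts and (5) bound the second term of (12) in absolute value by $Cz\sqrt{B+2}\,N\varepsilon^2$. Altogether,

$$\log\frac{L(\tilde\lambda)}{L(\lambda)}\ge N\varepsilon zE\Big(cB-C-\frac{C\sqrt{B+2}}A\Big)-C.$$

Choose $B$, and then $A$, so that the bracket is at least $1$. The gain is then at least $bA\log N-C$.

*Step 4: integration.* Condition on $\mu$ outside $V\cup W$. By Steps 2 and 3, the likelihood of every configuration under consideration is at most $CN^{C_1-bA}$ times the conditional prior mean of the likelihood. So these configurations have posterior probability at most $CN^{C_1-bA}$. Sum over the two cases and the $O(1/\varepsilon)$ windows, and take $A$ large. □

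PROOF OF THEOREM 4.1. Let $I=[\delta/2,\tau-\delta/2]$, and take $\delta'$ from Lemma A.4, applied with $\delta/2$. Suppose $|h(t)|>\delta'$ at some $t\in I$. By monotonicity, $|a(x)-a_0(x)|\ge c|x-\lambda_0(t)|$ on a subinterval of $X$ of fixed length with endpoint $\lambda_0(t)$. By (8) and (9), this event has posterior probability at most $e^{-c_\delta N}$. Lemma A.4 now gives

$$\Pi\Big(\sup_{[\delta,\tau-\delta]}|h|>A\varepsilon\Big)\le2/N.$$

By Lemma A.1(a), (c) and (9), $\Pi(\lambda(\delta)>x)\le e^{-c_\delta Nx}$ for $x\ge C_\delta$. Since $0\le\lambda(t)\le\lambda(\delta)$ for $t\ge\delta$, the exceptional event contributes $O(1/N)$ to $|\widehat\lambda(t)-\lambda_0(t)|$. □

PROOF OF THEOREM 4.2. The proof balances the quadratic error of a step against its prior cost. The cubic term is the one familiar from quantization theory [19].

Fix $\delta>0$ and work on the event $\sup_{[\delta/2,\tau-\delta/2]}|h|\le A\varepsilon$ from Theorem 4.1. Let $\mathcal A$ be the set of atoms located in $(\delta,\tau-\delta]$. Each has $z\le2A\varepsilon$. The uniform convergence of $\lambda$ implies

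$$\varepsilon\sum_{\mathcal A}v=\int_{(\delta,\tau-\delta]}\frac{d\mu}J\to\mathcal K_\delta:=\int_\delta^{\tau-\delta}\frac{|\lambda_0'|}J\ge\mathcal K-C\delta.\tag{13}$$

*The likelihood cost.* For an atom of $\mathcal A$, we have $a(x)=u$ on the interval $(\lambda(u),\lambda(u-))$, and Lemma A.1(b) applies there. Moreover,

$$\frac N2w(u)\int_{\lambda(u)}^{\lambda(u-)}(x-\lambda_0(u))^2dx=\gamma\big(\tfrac12v^3+6v\omega^2\big)\log N.$$

These intervals are disjoint. As $\mu$ is purely atomic, they fill $(\lambda(\tau-\delta),\lambda(\delta))$ up to a null set. The rest of $X$ has measure at most $C\delta+o(1)$. Use Lemma A.1(a) on that set and Lemma A.1(c) outside $X$. This gives

$$\Delta\ge\gamma\log N\sum_{\mathcal A}\big(\tfrac12v^3+6v\omega^2\big)+\Lambda/4-\{C\delta+o(1)\}N\varepsilon^2.\tag{14}$$

*The prior cost.* Put $\sigma=(1-\alpha)\log(1/\varepsilon)=(\gamma+o(1))\log N$ and

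$$\varphi(z,u)=\min(2v,1)\,\mathbb I(\delta<u\le\tau-\delta,\ z\le2A\varepsilon).$$

If $\alpha<1/3$, fix $\kappa>0$ with $\kappa+(1+\kappa)\alpha^+<1/3$, and put $\psi(z)=\min(1,N^{1+\kappa}z)$. Otherwise put $\kappa=0$ and $\psi=0$. Let

$$\Phi=\sum_{\text{all atoms}}\max(\sigma\varphi,\ \kappa\psi\log N).$$

By (B), $\int\varphi\,d\nu\le C_\delta\varepsilon^{-\alpha}$. When $\alpha<1/3$, also $\int\psi\,d\nu\le CN^{(1+\kappa)\alpha^+}\log N$. The exponential formula for Poisson processes and the inequality $e^{sx}-1\le xe^s$, for $0\le x\le1$ and $s\ge0$, yield

$$\log\mathbb Ee^\Phi\le e^\sigma\int\varphi\,d\nu+N^\kappa\int\psi\,d\nu\le C_\delta/\varepsilon=o(N\varepsilon^2).$$

Write $\Phi=\sigma\sum_{\mathcal A}\min(2v,1)+\Xi$, where $\Xi=\sum(\kappa\psi\log N-\sigma\varphi)^+$ is summed over all atoms. For $v\ge0$,

$$\tfrac12v^3+\min(2v,1)-\tfrac32v\ge\tfrac12v(v-1)^2.$$

Indeed, the left side equals $(v^3+v)/2$ for $v\le1/2$, and $(v-1)^2(v+2)/2$ otherwise. Insert (14) in (10), divide by $N\varepsilon^2=\varepsilon^{-1}\log N$, and use (13). The terms in $\mathcal K$ cancel, leaving

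$$\gamma\varepsilon\sum_{\mathcal A}v\big\{\tfrac12(v-1)^2+6\omega^2\big\}+\frac{\Lambda/4+\Xi}{N\varepsilon^2}\le C\delta+o(1).\tag{15}$$

*Part (i).* We have $\varepsilon v=z/J(u)$, and the sum in (15) increases as $\delta$ decreases. Applying (15) with an arbitrarily small $\delta$ proves (i).

*Part (ii).* First let $f$ be $C^1$ with compact support in $(0,\tau)\times\mathbb R$. Put $p=h/\varepsilon$ and $\Psi(t,r)=\int_0^rf(t,r')\,dr'$. The absolutely continuous part of $p$ has derivative $|\lambda_0'|/\varepsilon$. The rest consists of jumps from $J(u)(\omega+v/2)$ to $J(u)(\omega-v/2)$. The function $\Psi(t,p(t))$ vanishes near $0$ and $\tau$, so the chain rule gives

$$\int_0^\tau f(t,p(t))|\lambda_0'(t)|\,dt=O(\varepsilon)+\sum_{(z,u)}z\int_{-1/2}^{1/2}f\big(u,J(u)(\omega+vq)\big)\,dq.$$

By (i) and the Cauchy–Schwarz inequality, we may replace $(v,\omega)$ by $(1,0)$ at a cost tending to zero. On interior intervals, $\mu$ converges weakly to $|\lambda_0'(u)|\,du$. Hence the right side tends to

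$$\int_0^\tau\int_{-1/2}^{1/2}f(u,J(u)q)\,dq\,|\lambda_0'(u)|\,du.$$

The measures on $[0,\tau]\times\mathbb R$ represented by the left side and by this limit have the same total mass. So the convergence extends to all bounded continuous $f$. Apply it to $f(t,r/J(t))/|\lambda_0'(t)|$.

*Part (iii) for $\alpha<1/3$.* Recall that $K_N$ is the number of atoms chosen by the failures. Let $\mathcal A'$ consist of the atoms of $\mathcal A$ with $v\ge1/2$. By (i) and (13),

$$\varepsilon|\mathcal A'|\to\mathcal K_\delta,\qquad\varepsilon\sum_{\mathcal A\setminus\mathcal A'}v\to0.$$

There are at least $c_\delta N$ failures in $[\delta/2,\delta]$, and each chooses a given atom of $\mathcal A'$ with probability at least $c\varepsilon$. So all of $\mathcal A'$ is chosen, except with probability $O(\varepsilon^{-1}e^{-c_\delta N\varepsilon})$.

A failure with $\lambda(T_i)<N^{-\kappa}$ contributes at least $\frac12\kappa\log N$ to $\Lambda$. By (15), there are at most $\{C\delta+o(1)\}/\varepsilon$ such failures. The probability that any of the other failures chooses a given atom is at most $\psi(z)$. Also,

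$$\kappa\log N\sum_{\text{atoms}\notin\mathcal A'}\psi\le\Xi+2\sigma\sum_{\mathcal A\setminus\mathcal A'}v\le\{C\delta+o(1)\}N\varepsilon^2.$$

Given $\mu$, the expected number of chosen atoms outside $\mathcal A'$ is therefore at most $\{C\delta+o(1)\}/\varepsilon$. Apply Markov's inequality and let $\delta\downarrow0$.

*Part (iii) for $\alpha>1/3$.* Now $N\varepsilon^2=o(N^\alpha)$. By Poisson Chernoff bounds, outside an event of prior probability $e^{-cN^\alpha}$:

- at least $cN^\alpha$ atoms with $z\ge1/N$ are located in $(\tau/2,\tau]$;
- $\sum\min(1,Nz)\le CN^\alpha$, the sum being over all atoms.

By (8) and (9), both statements hold with posterior probability tending to one.

By (8) and (10) with $\Phi=0$, only $O(N\varepsilon^2)$ failures have $\lambda(T_i)<x_*/2$. The other failures choose at most $C\sum\min(1,Nz)$ distinct atoms in conditional expectation. This gives the upper bound.

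Each atom in the first statement is chosen, with probability at least $c$, by some failure in $[\tau/4,\tau/2]$. The indicators of these events have nonpositive covariances, since $\prod(1-p_i-q_i)\le\prod(1-p_i)(1-q_i)$. Chebyshev's inequality gives the lower bound. □

PROOF OF THEOREM 5.1. Let $\Gamma$ be a gamma process with shape measure $\eta$ and total mass $Z$. Then $G=\Gamma/Z$ is the Dirichlet process and is independent of $Z$. The measure $\mu(du)=u^{-1}\Gamma(du)$ has $\rho(z|u)=z^{-1}e^{-uz}$, and (1) becomes $\lambda=Zf$.

Take $Y\equiv N$ on $\mathcal R$, $n=N$ and $\lambda_0=f_0$. The likelihood is

$$L(\lambda)=Z^Ne^{-NZ}\prod_if(T_i).$$

Under the resulting posterior, $f$ has exactly the Dirichlet mixture posterior. The variable $Z$ is gamma with shape $N+\eta(\mathcal R)$ and rate $N+1$, so $Z=1+O_P(N^{-1/2})$.

Choose a compact interval inside the given open interval, with $I$ in its interior. On it, $L_1$-consistency, monotonicity and the continuity of $f_0$ imply $\sup|\lambda-f_0|\to0$. Bernstein's inequality gives (5) there for $M=F-N\int f_0$. Lemma A.4 applies with $\alpha=0$. Since $N^{-1/2}=o(\varepsilon)$, its conclusion passes from $\lambda$ to $f=\lambda/Z$. □
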